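\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\detz}{\det\nolimits_{\zeta}}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Zeta-determinants of cusp operators]
{A short proof of the Wronskian formula for zeta-determinants of cusp operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J52; 34B24, 34E20}

\begin{abstract}
Hartmann, Lesch and Vertman expressed the zeta-determinant of a half line
Sturm--Liouville operator with quadratically growing potential as the
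Wronskian of two normalized solutions. We give a short proof of their theorem
under the original hypotheses. It combines one Liouville--Green estimate with
Hadamard's factorization theorem. No model operator, trace norm estimate or
variation formula is needed, and all boundary conditions are treated at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and formulation of the main result}\label{s.intro}

The subject of this note is the differential expression
\begin{equation}\label{eq.H}
 H=-\frac{d}{dx}\Bigl(x^2\frac{d}{dx}\,\cdot\Bigr)+\mu^2x^2-\frac14+V(x)
\end{equation}
on $[a,\infty)$, where $a,\mu>0$. The potential $V$ is real and belongs to
$X^\gamma L^1[a,\infty)$ for some $\gamma<2$, which means that
$\int_a^\infty x^{-\gamma}|V(x)|\,dx<\infty$. For $V=0$ one meets $H$ when
separating variables on a hyperbolic cusp, and its determinant enters the
analytic torsion of manifolds with cusps \cite{Ver}.

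The prototype of the formula in question concerns a smooth operator
$-\partial_x p\,\partial_x+V$ on a compact interval with separated boundary
conditions. By Burghelea, Friedlander and Kappeler \cite{BFK}, its
zeta-determinant is $2p\,W(\psi,\phi)$. Here
$W(\psi,\phi)=\psi\phi'-\psi'\phi$, and $\phi,\psi$ are normalized solutions
of the homogeneous equation, one for each boundary condition. Regular singular
end points were treated in \cite{Les,LV}, and the operator \eqref{eq.H} by
Hartmann, Lesch and Vertman \cite{HLV}.

To state their result, fix $\theta\in[0,\pi)$ and put
$R_af=\sin\theta\cdot f'(a)+\cos\theta\cdot f(a)$. Let $H(R_a)$ be the
operator $H$ on the domain
\[
 \bigl\{f\in L^2[a,\infty)\bigm| f,f'\in AC_\loc[a,\infty),\
 Hf\in L^2[a,\infty),\ R_af=0\bigr\}.
\]
For $\nu\ge0$ let $\phi$ be the solution of $(H+\nu^2)\phi=0$ with
$R_a\phi=0$ and
\begin{equation}\label{eq.norm.phi}
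 \phi'(a)=a^{-3/2}\ \text{ if }\theta=0,\qquad
 \phi(a)=a^{-1/2}\ \text{ if }\theta>0 .
\end{equation}
As usual, $K_\nu$ denotes the modified Bessel function of the second kind.

\begin{theorem}[\cite{HLV}]\label{T.main}
Let $\nu\ge0$, $\gamma<2$, and let $V\in X^\gamma L^1[a,\infty)$ be real.
\begin{enumerate}
\item $H$ is in the limit point case at infinity. The operator $H(R_a)$ is
self-adjoint, bounded below and has discrete spectrum. The compactly
supported functions in its domain form a core. So does
$\mathcal C=\{f\in C_0^\infty[a,\infty)\mid R_af=0\}$ whenever $H$ maps
$\mathcal C$ into $L^2$.
\item The $\zeta$--function of $H(R_a)+\nu^2$ continues meromorphically to
the half plane $\Re s>-\frac12\min(1,2-\gamma)$ and is regular at $s=0$.
\item Exactly one solution $\psi$ of $(H+\nu^2)\psi=0$ satisfies
\begin{equation}\label{eq.norm.psi}
 \lim_{x\to\infty}\sqrt x\,\psi(x)/K_\nu(\mu x)=1 .
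\end{equation}
It is square integrable, and
\begin{equation}\label{eq.main}
 \detz\bigl(H(R_a)+\nu^2\bigr)=\sqrt{\frac2\pi}\cdot a^2\cdot W(\psi,\phi)(a).
\end{equation}
\end{enumerate}
\end{theorem}

The proviso $H\mathcal C\subset L^2$ is implicit in \cite{HLV}, since without
it $H$ does not define an operator on $\mathcal C$. It holds if
$V\in L^2_\loc[a,\infty)$, and no other assertion depends on it. Negative and
zero eigenvalues are allowed, with the conventions of
Section~\ref{ss.zeta}.

\subsection{Outline of proof and further results}

\subsubsection{The original argument}
In \cite{HLV} the resolvent trace for $V=0$ is expanded by means of uniform
Bessel asymptotics, and the boundary conditions are compared with each other.
The expansion is carried over to $V\ne0$ by weighted Hilbert--Schmidt
estimates and a Neumann series. A B\^ocher theorem with parameters then gives
a variation formula of Levit--Smilansky type \cite{LS}, which reduces
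\eqref{eq.main} to the case $V=0$. We use none of these steps, and we neither
need nor reprove the resolvent trace expansion.

\subsubsection{One estimate with a free parameter}
A change of variables turns $H+\nu^2$ into $L=-\partial_t^2+e^{2t}+q$. We
compare the decaying solution of $(L+\lambda)u=0$ with the elementary
Liouville--Green function of the potential $e^{2t}+z^2$, where $z\ge0$ may be
chosen independently of $\lambda\in\C$ (Proposition~\ref{P.LG}). Let
$F(\lambda)$ be the Wronskian of this solution and the solution normalized at
the boundary.
\begin{itemize}
\item The choice $z=0$ shows that $F$ is entire. It also yields the limit
point property and the discreteness of the spectrum.
\item The choice $z=|\lambda|^{1/2}$ shows that $F$ has order less than one,
and that the expansion of $\log F(\lambda)$ as $\lambda\to+\infty$ has no
constant term.
\end{itemize}
For such a function the regularized product of the numbers $\lambda_j$ with
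$F(-\lambda_j)=0$ equals $F(0)$ (Lemma~\ref{L.Mellin}). This is
\eqref{eq.main}. The factor $\sqrt{2/\pi}$ merely compensates the constant in
\begin{equation}\label{eq.K}
 K_\nu(x)\sim\sqrt{\frac{\pi}{2x}}\;e^{-x},\qquad x\to\infty,
\end{equation}
see \cite[Ch.~7]{Olv}. This is the only property of Bessel functions that we
use. As a by-product, the value of the $\zeta$--function at $0$ plus the
dimension of the kernel is $-\frac14$ for $\theta=0$ and $\frac14$ for
$\theta>0$.

\subsubsection{Sources of the method}
The tools are classical. Reading off a regularized product from the constant
term in the expansion of a canonical product goes back at least to Voros
\cite{Vor87}, Friedlander \cite{Fri} and Quine, Heydari and Song \cite{QHS}.
See also the contour integral method of Kirsten and McKane \cite{KM}, and the
abstract results of Hartmann and Lesch \cite{HL}, which start from a complete
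heat trace expansion. The error bound in Proposition~\ref{P.LG} is an instance
of Olver's method \cite[Ch.~6]{Olv}. Closest in spirit to our argument is the
identity of Voros between zeta-determinants and boundary values of a
WKB-normalized decaying solution for polynomial potentials, see \cite{Vor12}.

On the half line, Gesztesy and Kirsten \cite{GK} express modified Fredholm
determinants through such solutions when the potential is sufficiently
differentiable near infinity. Fucci, Piorkowski and Stanfill \cite{FPS}
construct characteristic functions of minimal order, and from them integral
representations of $\zeta$--functions, for semibounded Sturm--Liouville
operators with Schatten class resolvent. The point of the present note is that
for \eqref{eq.H}, with a merely measurable $V$, all the input to this general
scheme comes from one elementary estimate. We include proofs of everything
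except \eqref{eq.K} and the two textbook results stated in
Sections~\ref{ss.Weyl} and~\ref{ss.Hadamard}.

\section{Generalities: Weyl's theory, entire functions
and \texorpdfstring{$\zeta$}{zeta}--determinants}\label{s.gen}

\subsection{The limit point case}\label{ss.Weyl}
Let $L=-\partial_t^2+Q$ with a real $Q\in L^1_\loc[b,\infty)$. Suppose that
some solution of $Lu=0$ is not square integrable, that is, $L$ is in the limit
point case at infinity. Restrict the maximal operator by a real boundary
condition at $b$. The resulting operator is self-adjoint, and the compactly
supported functions in its domain form a core. For $-\lambda$ in its resolvent
set, $(L+\lambda)^{-1}$ has the symmetric kernel
\begin{equation}\label{eq.Green}
 G(t,\tau)=\frac{\varphi(t)\,y(\tau)}{W(y,\varphi)},\qquad b\le t\le\tau .
\end{equation}
Here $\varphi$ and $y$ are non-zero solutions of $(L+\lambda)u=0$, the first
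satisfying the boundary condition and the second lying in $L^2$. See
\cite[Sec.~9.1, 9.2]{Tes}.

\subsection{Hadamard's theorem}\label{ss.Hadamard}
Let $F\not\equiv0$ be entire, and suppose that for some $\rho\in(0,1)$
\begin{equation}\label{eq.order}
 |F(\lambda)|\le\exp\bigl(C|\lambda|^\rho\bigr),\qquad|\lambda|\ge1 .
\end{equation}
List the zeros of $F$, with multiplicity, as $-\lambda_j$. Then
$\sum_{\lambda_j\ne0}|\lambda_j|^{-s}<\infty$ for $s>\rho$, and $F(\lambda)$
is a constant multiple of
$\lambda^m\prod_{\lambda_j\ne0}(1+\lambda/\lambda_j)$, where $m$ is the order
of vanishing at $0$. See \cite[Ch.~5, Thm.~2.1 and 5.1]{SS}.

\subsection{Zeta-regularized determinants}\label{ss.zeta}
Let $(\lambda_j)$ be a real sequence with only finitely many terms
$\lambda_j\le0$. For $\Re s$ large put
\[
 \zeta(s)=\sum_{\lambda_j\ne0}\lambda_j^{-s},\qquad
 \zeta_+(s)=\sum_{\lambda_j>0}\lambda_j^{-s},
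\]
with any choice of logarithms for the negative terms. The difference
$\zeta-\zeta_+$ is entire. If $\zeta$ continues analytically to $s=0$, the
regularized product of the sequence is $\exp(-\zeta'(0))$ when no term
vanishes, and $0$ otherwise. In both cases, and for every choice of
logarithms, it equals
\begin{equation}\label{eq.det}
 \exp\bigl(-\zeta_+'(0)\bigr)\cdot\prod_{\lambda_j\le0}\lambda_j .
\end{equation}
The zeta-determinant $\detz$ of a semibounded self-adjoint operator with
discrete spectrum is the regularized product of its eigenvalues.

\begin{lemma}[cf.\ \cite{Vor87,QHS}]\label{L.Mellin}
Let $F$ be an entire function satisfying \eqref{eq.order} with
$\frac12\le\rho<1$, whose zeros $-\lambda_j$ are real. Assume that
$F(\lambda)>0$ for large $\lambda>0$ and that, for some $0<\delta\le1$,
\begin{equation}\label{eq.expansion}
 \log F(\lambda)=\sqrt\lambda\,(A\log\lambda+B)+\kappa\log\lambda
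 +O(\lambda^{-\delta}),\qquad\lambda\to+\infty .
\end{equation}
Then $\zeta$ continues meromorphically to $\Re s>-\delta$, with $s=\frac12$ as
its only possible pole. The regularized product of the $\lambda_j$ is $F(0)$,
and $\zeta(0)=\kappa-m$, where $m$ is the order of vanishing of $F$ at $0$.
\end{lemma}

\begin{proof}
The zeros of $F$ are bounded above, so the number $n$ of terms
$\lambda_j\le0$ is finite. By Hadamard's theorem
\[
 F(\lambda)=c\,P(\lambda)\prod_{\lambda_j\le0}(\lambda+\lambda_j),\qquad
 P(\lambda)=\prod_{\lambda_j>0}\Bigl(1+\frac{\lambda}{\lambda_j}\Bigr),
\]
and $c>0$ because $F$ is eventually positive. Thus for $\lambda\ge1$
\[
 \log P(\lambda)=\sqrt\lambda\,(A\log\lambda+B)+(\kappa-n)\log\lambda
 -\log c+E(\lambda),
\]
with a continuous function $E(\lambda)=O(\lambda^{-\delta})$. For $\rho<s<1$
and $\lambda_j>0$ we have
\[
 \lambda_j^{-s}=\frac{s\sin\pi s}{\pi}\int_0^\infty\lambda^{-s-1}
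 \log\Bigl(1+\frac\lambda{\lambda_j}\Bigr)\,d\lambda .
\]
The integrands are positive, so we may sum over $j$ under the integral.
Splitting the integral at $\lambda=1$ gives
\[
 \zeta_+(s)=\frac{s\sin\pi s}{\pi}
 \Bigl(\frac{A}{(s-\frac12)^2}+\frac{B}{s-\frac12}
 +\frac{\kappa-n}{s^2}-\frac{\log c}{s}+\Phi(s)\Bigr),
\]
where
\[
 \Phi(s)=\int_0^1\lambda^{-s-1}\log P(\lambda)\,d\lambda
 +\int_1^\infty\lambda^{-s-1}E(\lambda)\,d\lambda .
\]
As $\log P(\lambda)=O(\lambda)$ near $0$, the function $\Phi$ is holomorphic
for $-\delta<\Re s<1$. This provides the continuation. From
$s\sin(\pi s)/\pi=s^2+O(s^4)$ we get
\[
 \zeta_+(s)=\kappa-n-s\log c+O(s^2).
\]
Hence \eqref{eq.det} equals $c\prod_{\lambda_j\le0}\lambda_j=F(0)$, and
$\zeta(0)=\zeta_+(0)+n-m=\kappa-m$.
\end{proof}

\section{Normal form and asymptotics of the solutions}\label{s.LG}

\subsection{Normal form}\label{ss.normal}
Put $t=\log(\mu x)$, $b=\log(\mu a)$ and $u(t)=\sqrt x\,f(x)$. The map
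$f\mapsto u$ is unitary from $L^2[a,\infty)$ onto $L^2[b,\infty)$. It takes
$x^2\,W(f_1,f_2)$ to $W(u_1,u_2)$, and it takes $H+\nu^2$ to
\[
 L=-\frac{d^2}{dt^2}+e^{2t}+q(t),\qquad q(t)=V(e^t/\mu)+\nu^2 .
\]
For $\lambda\in\C$ let $\varphi_\lambda$ be the solution of $(L+\lambda)u=0$
with
\begin{equation}\label{eq.Cauchy}
 \bigl(\varphi_\lambda(b),\varphi_\lambda'(b)\bigr)=
 \begin{cases}(0,1),&\theta=0,\\
 (1,\beta),\quad\beta=\frac12-a\cot\theta,&\theta>0.\end{cases}
\end{equation}
Since $u'=\frac12x^{1/2}f+x^{3/2}f'$, the solution $\phi$ of
\eqref{eq.norm.phi} corresponds to $\varphi_0$. The condition $R_af=0$ says
that $(u(b),u'(b))$ is a multiple of \eqref{eq.Cauchy}. We write $L$ also for
the operator with this boundary condition.

Fix any $\eps\in(0,1)$ with $\eps\le2-\gamma$. Then
$\int_a^\infty x^{\eps-2}|V(x)|\,dx<\infty$, and therefore
\begin{equation}\label{eq.M}
 M:=\int_b^\infty\bigl(|q(t)|+1\bigr)\,e^{-(1-\eps)t}\,dt<\infty .
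\end{equation}

\subsection{The Liouville--Green estimate}
For $z\ge0$ define
\[
 \omega=\sqrt{e^{2t}+z^2},\qquad
 \xi=\omega-z\arsinh(ze^{-t}),\qquad
 w_z=\omega^{-1/2}e^{-\xi},\qquad
 \sigma=\frac{e^{2t}}{\omega^2}\in(0,1].
\]
Then $\xi'=\omega$, $\omega'=\sigma\omega$ and $\sigma'=2\sigma(1-\sigma)$.
Consequently
\begin{equation}\label{eq.w}
 w_z'=-\bigl(\omega+\tfrac12\sigma\bigr)w_z,\qquad
 w_z''=(\omega^2+r)\,w_z,\qquad r=\tfrac54\sigma^2-\sigma,
\end{equation}
and $|r|\le1$. As $t\to\infty$ we have $\omega e^{-t}\to1$ and
$\xi-e^t\to0$. So all these functions have the same behavior at infinity:
\begin{equation}\label{eq.w0}
 w_z(t)\sim w_0(t)=e^{-t/2}\exp(-e^t),\qquad t\to\infty .
\end{equation}

\begin{prop}\label{P.LG}
For each $\lambda\in\C$ the equation $(L+\lambda)u=0$ has exactly one solution
$y_\lambda$ with $y_\lambda(t)\sim w_0(t)$ as $t\to\infty$. It has the
following properties.
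\begin{enumerate}
\item For every $z\ge0$ the quotient $g=y_\lambda/w_z$ satisfies on
$[b,\infty)$
\[
 |g-1|\le e^\Delta-1,\qquad|g'|\le\omega\,(e^\Delta-1),\qquad
 \text{where }\
 \Delta=\int_b^\infty\frac{|q|+1+|\lambda-z^2|}{\omega}\,dt .
\]
\item Every solution $u$ of $(L+\lambda)u=0$ satisfies
\[
 u(t)=\bigl(\tfrac12W(y_\lambda,u)+o(1)\bigr)\,e^{-t/2}\exp(e^t),
 \qquad t\to\infty .
\]
\item For fixed $t$, both $y_\lambda(t)$ and $y_\lambda'(t)$ are entire
functions of $\lambda$, and they are real for real $\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $z\ge0$ and write $w=w_z$. Note that $\Delta<\infty$, by \eqref{eq.M} and
$\omega\ge e^t$. Put $U=q+\lambda-z^2-r$ and
$D(t)=\int_t^\infty|U|/\omega\,d\tau\le\Delta$. By \eqref{eq.w}, the function
$wg$ solves $(L+\lambda)u=0$ if and only if
\begin{equation}\label{eq.g}
 (w^2g')'=Uw^2g .
\end{equation}
Define $g_0=1$ and
\[
 g_{n+1}(t)=\frac12\int_t^\infty\bigl(1-e^{2\xi(t)-2\xi(\tau)}\bigr)\,
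 \frac{U(\tau)}{\omega(\tau)}\,g_n(\tau)\,d\tau .
\]
Differentiation gives
\[
 g_{n+1}'(t)=-\omega(t)\int_t^\infty e^{2\xi(t)-2\xi(\tau)}\,
 \frac{U(\tau)}{\omega(\tau)}\,g_n(\tau)\,d\tau
 =-\frac1{w(t)^2}\int_t^\infty Uw^2g_n\,d\tau .
\]
Since $\xi$ is increasing, the exponentials lie in $(0,1]$. By induction,
\begin{equation}\label{eq.gn}
 |g_n|\le\frac{D^n}{n!},\qquad|g_n'|\le\omega\,\frac{D^n}{n!}.
\end{equation}
Thus $g=\sum_{n\ge0}g_n$ obeys the bounds in (1), tends to $1$ at infinity,
and satisfies $w^2g'=-\int_t^\infty Uw^2g\,d\tau$, hence \eqref{eq.g}. By
\eqref{eq.w0}, $y=wg$ is a solution with $y\sim w_0$.

If $u$ is any solution, then for large $t$
\[
 \Bigl(\frac uy\Bigr)'=\frac{W(y,u)}{y^2}
 =\bigl(W(y,u)+o(1)\bigr)\,e^t\exp(2e^t).
\]
Integration gives $u/y=\bigl(\frac12W(y,u)+o(1)\bigr)\exp(2e^t)$, which is
(2). In particular, every bounded solution is a multiple of $y$. This proves
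uniqueness. It also shows that $y=y_\lambda$ does not depend on $z$, so (1)
holds for all $z$.

For (3) take $z=0$. Then $g_n(t)$ and $g_n'(t)$ are polynomials in $\lambda$
with real coefficients. By \eqref{eq.gn} their sums converge locally uniformly
in $\lambda$.
\end{proof}

\section{The Wronskian and the determinant}\label{s.det}

We now study the entire function
\[
 F(\lambda)=W(y_\lambda,\varphi_\lambda)=
 \begin{cases}y_\lambda(b),&\theta=0,\\
 \beta\,y_\lambda(b)-y_\lambda'(b),&\theta>0.\end{cases}
\]
Put $\kappa=-\frac14$ if $\theta=0$, and $\kappa=\frac14$ if $\theta>0$.

\begin{lemma}\label{L.growth}
$F$ satisfies \eqref{eq.order} with $\rho=1-\eps/2$. It is positive for large
$\lambda>0$, and as $\lambda\to+\infty$
\begin{equation}\label{eq.logF}
 \log F(\lambda)=\sqrt\lambda\,\Bigl(\frac12\log\lambda+\log\frac2{\mu a}-1\Bigr)
 +\kappa\log\lambda+O(\lambda^{-\eps/2}).
\end{equation}
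\end{lemma}

\begin{proof}
Let $|\lambda|\ge1$, and use Proposition~\ref{P.LG}\,(1) with
$z=|\lambda|^{1/2}$. By \eqref{eq.w},
\[
 F(\lambda)=\omega(b)^{2\kappa}e^{-\xi(b)}\cdot J,\qquad
 J=\begin{cases}g(b),&\theta=0,\\[1mm]
 \Bigl[g+\dfrac{(\beta+\sigma/2)\,g-g'}{\omega}\Bigr]_{t=b},&\theta>0.
 \end{cases}
\]
In both cases $|J-1|\le2(e^\Delta-1)+(|\beta|+1)e^\Delta/z$, where we read
$\beta=0$ if $\theta=0$. Since $e^b=\mu a$, the prefactor satisfies
\[
 \log\bigl(\omega(b)^{2\kappa}e^{-\xi(b)}\bigr)
 =z\log\frac{2z}{\mu a}-z+2\kappa\log z+O(z^{-1}).
\]
Finally, $\omega\ge\max(z,e^t)\ge z^\eps e^{(1-\eps)t}$, so \eqref{eq.M}
yields
\[
 \Delta\le Mz^{-\eps}\bigl(1+|\lambda-z^2|\bigr).
\]
For arbitrary $\lambda$ this gives $\Delta\le3Mz^{2-\eps}$, and hence
$\log|F(\lambda)|\le Cz^{2-\eps}$. For $\lambda=z^2$ it gives
$\Delta\le Mz^{-\eps}$. Then $J$ is real and equals $1+O(z^{-\eps})$, which
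proves \eqref{eq.logF}.
\end{proof}

\begin{lemma}\label{L.zeros}
$L$ is in the limit point case at infinity and is self-adjoint with discrete
spectrum. Its eigenvalues are the numbers $\lambda_j$ with $F(-\lambda_j)=0$.
All eigenvalues of $L$ and all zeros of $F$ are simple.
\end{lemma}

\begin{proof}
By Proposition~\ref{P.LG}\,(2), the square integrable solutions of
$(L+\lambda)u=0$ are exactly the multiples of $y_\lambda$. So
Section~\ref{ss.Weyl} applies and $L$ is self-adjoint. Moreover, $-\lambda$ is
an eigenvalue if and only if $F(\lambda)=0$, and it is then simple. In
particular, the zeros of $F$ are real. For $\lambda=i$ and $t\le\tau$,
Proposition~\ref{P.LG} bounds the kernel \eqref{eq.Green} by
\[
 |G(t,\tau)|\le Ce^{-(t+\tau)/2}\exp(e^t-e^\tau)\le Ce^{-(t+\tau)/2}.
\]
Being square integrable, this kernel defines a compact operator. Hence the
spectrum is discrete.

Now let $F(\lambda_0)=0$, so that $\varphi_{\lambda_0}=c\,y_{\lambda_0}$ with
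$c\ne0$. Proposition~\ref{P.LG}\,(1) with $z=0$ shows that
$|y_\lambda|+e^{-t}|y_\lambda'|\le Cw_0$, uniformly for $\lambda$ near
$\lambda_0$. The function $W(y_\lambda,\varphi_{\lambda_0})(t)$ therefore
tends to $0$ at infinity. Its derivative is
$(\lambda_0-\lambda)\,y_\lambda\varphi_{\lambda_0}$. Its value at $b$ is
$F(\lambda)$, because the data \eqref{eq.Cauchy} do not depend on $\lambda$.
Thus
\[
 F(\lambda)=c\,(\lambda-\lambda_0)\int_b^\infty y_\lambda\,y_{\lambda_0}\,dt .
\]
By dominated convergence $F'(\lambda_0)=c\int_b^\infty y_{\lambda_0}^2\,dt$.
This is not zero, since $y_{\lambda_0}$ is real.
\end{proof}

\subsubsection*{Proof of Theorem \ref{T.main}}
Recall that $H(R_a)+\nu^2$ is unitarily equivalent to $L$. By
Lemmas~\ref{L.growth} and~\ref{L.zeros}, the function $F$ satisfies the
hypotheses of Lemma~\ref{L.Mellin} with $\delta=\eps/2$, and the $\lambda_j$
are the eigenvalues of $L$. Hence $L$ is bounded below, its $\zeta$--function
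continues to $\Re s>-\eps/2$, and
\[
 \zeta(0)+\dim\ker L=\kappa,\qquad\detz L=F(0).
\]
Letting $\eps$ increase to $\min(1,2-\gamma)$ we obtain (2). By \eqref{eq.K},
the normalization \eqref{eq.norm.psi} means that
$\sqrt x\,\psi(x)=\sqrt{\pi/2}\;y_0(t)$. So $\psi$ exists, is unique and lies
in $L^2$, and $a^2\,W(\psi,\phi)(a)=\sqrt{\pi/2}\;F(0)$. This proves (3).

In view of Lemma~\ref{L.zeros} and Section~\ref{ss.Weyl}, only the last
assertion of (1) remains. Assume $H\mathcal C\subset L^2$, so that
$V\in L^2_\loc(a,\infty)$, and let $f\in L^2$ be orthogonal to
$(H\pm i)\mathcal C$. Then $Vf\in L^1_\loc(a,\infty)$ and $(H\mp i)f=0$ in the
sense of distributions. Therefore $f$ and $f'$ are locally absolutely
continuous, and this holds up to $a$ because $a$ is a regular end point.
Integration by parts against an element of $\mathcal C$ with Cauchy data
$(\sin\theta,-\cos\theta)$ gives $R_af=0$. Thus $f$ lies in the domain of the
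self-adjoint operator $H(R_a)$ and $Hf=\pm if$, so $f=0$. Both spaces
$(H\pm i)\mathcal C$ are therefore dense, which means that $\mathcal C$ is a
core.\qed

\end{document}
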